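# A short proof that curves of steepest descent are entropy solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Francesco and Matthes proved that the JKO scheme for the energy $\frac1m\int a\rho^m$ on the line converges, after a change of coordinates, to the unique entropy solution of $u_t=(u^m)_{yy}+(bu^m)_y$. We give a short, elementary proof of the full theorem. The main step shows directly that the discrete solutions form a Cauchy family, by comparing their distribution functions in a weighted $L^2$ norm. This also gives an error estimate that is uniform in time. The proof uses no auxiliary gradient flows, no Aubin–Lions theorem and no doubling of variables.

## 1. Introduction

### The theorem

Fix $m>1$ and $a\in W^{2,\infty}(\mathbb R)$ with $\inf a>0$. Put $\gamma=(m-1)/m$, $Q=(0,\infty)\times\mathbb R$ and $Q_T=(0,T)\times\mathbb R$. Let $\mathcal P_2$ be the set of probability densities on $\mathbb R$ with finite second moment, and let $W_2$ be the quadratic Wasserstein distance.

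Given $\rho^0\in\mathcal P_2\cap L^\infty$ and $0<\tau\le1$, the JKO scheme [JKO] is
$$
\rho^n=\operatorname*{argmin}_{\rho\in\mathcal P_2}\Big\{\mathcal F(\rho)+\frac1{2\tau}W_2^2(\rho,\rho^{n-1})\Big\},
\qquad \mathcal F(\rho)=\frac1m\int a\rho^m\,dx .
$$
Set $\rho_\tau(0)=\rho^0$ and $\rho_\tau(t)=\rho^n$ for $(n-1)\tau<t\le n\tau$.

Define a coordinate $y=Y(x)$, a coefficient $b\in W^{1,\infty}(\mathbb R)$ and a correspondence $\rho\leftrightarrow u$ by
$$
Y(x)=\int_0^x(\gamma a)^{-\frac1{m+1}},\qquad
b\circ Y=\frac{2m}{m^2-1}\,\frac{a'}{aY'},\qquad
\rho=Y'\cdot(u\circ Y). \tag{1}
$$
This is the transformation of [DM, Proposition 2.1]. (Remark 2.2 of the arXiv version of [DM] omits the factor $Y'$ in the formula for $b$. We verify the correspondence in Section 3.3.) Every $b\in L^1\cap W^{1,\infty}$ arises in this way: solve $Y'=\exp\big(-\frac\gamma2\int_0^Yb\big)$, $Y(0)=0$, and put $a=\gamma^{-1}(Y')^{-m-1}$.

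The equation under study is
$$
u_t=J_y,\qquad J=J[u]:=(u^m)_y+bu^m. \tag{2}
$$

Call $u\ge0$ *admissible with datum $u^0$* if $u\in L^1\cap L^\infty(Q_T)$ for all $T$, $u^m\in L^2_{\rm loc}(0,\infty;H^1(\mathbb R))$, and $u(t)\to u^0$ in $L^1$ as $t\downarrow0$. An admissible $u$ is a *weak solution* if (2) holds in $\mathcal D'(Q)$. It is an *entropy solution* [DM, Definition 2.4] if, for all $k>0$ and $0\le\varphi\in C_c^\infty(Q)$,
$$
\begin{aligned}
\iint|u-k|\varphi_t\ \ge{}&\iint\operatorname{sgn}(u-k)\big[(J-bk^m)\varphi_y-b'k^m\varphi\big]\\
&+\limsup_{\varepsilon\downarrow0}\iint s_\varepsilon'(u^m-k^m)\,[(u^m)_y]^2\varphi .
\end{aligned} \tag{3}
$$
Here $\operatorname{sgn}0=0$, and $s_\varepsilon$ is the convolution of $\operatorname{sgn}$ with the standard even mollifier supported in $[-\varepsilon,\varepsilon]$.

**Theorem.** *Let $\rho^0\in\mathcal P_2\cap L^\infty$, and let $u^0$ correspond to $\rho^0$ by (1).*

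1. *As $\tau\to0$, the whole family $\rho_\tau$ converges to a $W_2$-continuous curve $\rho_*:[0,\infty)\to\mathcal P_2$. For every $T$, the convergence holds in $L^m(Q_T)$ and uniformly in $W_2$ on $[0,T]$.*
2. *The function $u_*$ corresponding to $\rho_*$ is an entropy solution with datum $u^0$.*
3. *There is no other entropy solution with this datum.*
4. *The distribution functions $R_\tau(t,x)=\int_{-\infty}^x\rho_\tau(t)$ and $R_*(t,x)=\int_{-\infty}^x\rho_*(t)$ satisfy*
$$
\sup_{t\ge0}\|R_\tau(t)-R_*(t)\|_2^2+\iint_Q|\rho_\tau-\rho_*|^{m+1}\le C\tau .
$$

Throughout, $c$ and $C$ are positive constants depending only on $m$, $\inf a$, $\|a\|_{W^{1,\infty}}$ and $\|\rho^0\|_\infty$. Constants $C_T$ may also depend on $T$ and $\int x^2\rho^0$.

### Previous results

Parts 1–3 are Theorems 2.7 and 2.8 of Di Francesco and Matthes [DM]. Geodesic semiconvexity of $\mathcal F$ is not available, so the uniqueness theory and error estimates of [AGS] cannot be applied.

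The closest later result I know is by Jacobs, Kim and Tong [JKT]. They prove convergence of the scheme to weak solutions for general inhomogeneous energies on bounded domains in any dimension, and uniqueness under structural conditions. They use the dual problem, a discrete $L^1$-contraction principle, compactness, and approximation by positive data.

Iacobelli, Patacchini and Santambrogio [IPS] treat weighted energies with negative exponents on the torus and on bounded convex domains. They use a discrete maximum principle based on Caffarelli's regularity theory, flow interchange and the five-gradients inequality. Neither of these two convergence results covers the whole line or gives a rate in $\tau$.

For the PDE itself, it is known that weak solutions satisfy entropy inequalities when the diffusion function is strictly increasing; see [C, KR, K]. As [DM] remark, uniqueness can also be obtained by Otto's $L^1$-contraction method [O].

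### What is new

The new step is Proposition 2. The classical consistency estimate of [JKO] allows any Lipschitz test function. For bounded densities, the difference of two distribution functions is Lipschitz. We can therefore test the difference of two schemes against itself, and with the weight $a^{1/(m-1)}$ the main term has a sign. This proves strong convergence and part 4, which to my knowledge is new.

The other steps also become short.

| Step | Proof in [DM] | Proof here |
|---|---|---|
| $L^\infty$ bound | flow interchange with a regularized nonlinear flow | the mass of one interval |
| $H^1$ bound | flow interchange with the heat flow | the Euler–Lagrange equation |
| Strong convergence | Rossi–Savaré compactness theorem | a Cauchy estimate |
| Inequality (3) | evolution variational inequality for an auxiliary parabolic equation, then flow interchange | the tangent-line inequality for a convex function |
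| Uniqueness | doubling of variables | one integration by parts and Gronwall's lemma |

Several ideas are classical. Lemma 1(a) and (c) follow [JKO]. The weight and the barriers in Lemma 1(b) have counterparts in [DM, IPS, JKT]. The second bound in Lemma 1(d) is a form of Loeper's inequality [L]. The $H^{-1}$-monotonicity of porous medium equations, used in Sections 3 and 5, is due to Brezis [B]. Comparing two step sizes is standard for implicit Euler schemes in Hilbert spaces [NSV]. Section 4 follows Alt–Luckhaus [AL] and Carrillo [C].

Everything needed from these sources is proved below. Besides basic real and functional analysis, we use only these textbook facts [AGS, V]:

- $W_2$ is the $L^2(0,1)$ distance between quantile functions. Between two densities it is attained by a nondecreasing transport map.
- Probability measures with finite second moment form a complete space under $W_2$, and $W_2$-convergence implies narrow convergence.
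- $W_2^2(\cdot,\sigma)$ is convex and narrowly lower semicontinuous.

## 2. One step of the scheme

The scheme is well defined by the direct method. A minimizing sequence is bounded in $L^m$ and has bounded second moments, so a subsequence converges weakly in $L^m$ and narrowly to an element of $\mathcal P_2$. Both terms of the functional are lower semicontinuous and convex, and $\mathcal F$ is strictly convex.

Put $g=a^{1/(m-1)}$. Both $g$ and $1/g$ are bounded and Lipschitz. Define the flux of a density $\rho\in L^m$ as the distribution
$$
j[\rho]=\gamma(a\rho^m)_x+\tfrac1m a'\rho^m . \tag{4}
$$
If $j[\rho]\in L^1$, then $a\rho^m\in W^{1,1}(\mathbb R)$. Since $g^m=ga$, the product rule then gives
$$
g\,j[\rho]=\gamma\big((g\rho)^m\big)_x . \tag{5}
$$

Write $j^n=j[\rho^n]$, $R^n(x)=\int_{-\infty}^x\rho^n$ and $d_n=W_2(\rho^n,\rho^{n-1})$. Let $M=\|g\rho^0\|_\infty$ and $K=M/\inf g$.

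**Lemma 1.** *Let $n\ge1$, and let $X$ be the nondecreasing map pushing $\rho^n$ to $\rho^{n-1}$. Then:*

(a) $\tau j^n=(X-x)\rho^n$.

(b) $g\rho^n\le M$, *and hence* $\rho^n\le K$.

(c) *For every bounded Lipschitz function $\zeta$,*
$$\Big|\int\zeta\,(R^n-R^{n-1}-\tau j^n)\Big|\le\tfrac12\operatorname{Lip}(\zeta)\,d_n^2 .$$

(d) $\|\tau j^n\|_2^2\le Kd_n^2$ *and* $\|R^n-R^{n-1}\|_2^2\le2Kd_n^2$.

*Proof.* Write $\rho=\rho^n$.

(a) Take $\xi\in C_c^\infty(\mathbb R)$. For small $|s|$, use the image of $\rho$ under $x\mapsto x+s\xi(x)$ as a competitor. Its cost is at most
$$
\frac1m\int a(x+s\xi)\,(1+s\xi')^{1-m}\rho^m+\frac1{2\tau}\int(x+s\xi-X)^2\rho ,
$$
with equality at $s=0$. So this expression is minimal at $s=0$, and differentiating gives
$$
\int\big(\tfrac1m a'\xi-\gamma a\xi'\big)\rho^m=\frac1\tau\int(X-x)\,\xi\rho .
$$
This is (a). In particular $j^n\in L^1$, so (5) applies.

(b) Assume inductively that $g\rho^{n-1}\le M$. The function $q=(g\rho)^m$ lies in $W^{1,1}(\mathbb R)$, so it is absolutely continuous and vanishes at $\pm\infty$.

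Suppose that $\{q>M^m\}$ is nonempty, and let $I$ be one of its components. Then $I$ is a bounded interval with $q=M^m$ at both endpoints. Hence $I$ contains points $r<s$ at which (a) and (5) hold and $q'(r)>0>q'(s)$. Thus $X(r)>r$ and $X(s)<s$. Since $X$ is nondecreasing, it maps $[r,s]$ into itself. Therefore
$$
\int_r^s\rho\le\int_r^s\rho^{n-1}\le\int_r^s\frac Mg<\int_r^s\rho ,
$$
a contradiction.

(c) We have $(R^n-R^{n-1})(z)=\int(\mathbf 1_{x\le z}-\mathbf 1_{X(x)\le z})\rho(x)\,dx$. By Fubini's theorem this function is integrable, and by (a),
$$
\int\zeta\,(R^n-R^{n-1}-\tau j^n)=\int\rho(x)\int_x^{X(x)}\big(\zeta(z)-\zeta(x)\big)\,dz\,dx .
$$
The inner integral has modulus at most $\frac12\operatorname{Lip}(\zeta)(X-x)^2$.

(d) The first bound follows from (a) and (b). For the second, apply (c) to $\zeta=R^n-R^{n-1}$, which is $K$-Lipschitz and lies in $L^1\cap L^\infty$:
$$
\|\zeta\|_2^2\le\|\zeta\|_2\|\tau j^n\|_2+\tfrac K2d_n^2\le\tfrac12\|\zeta\|_2^2+Kd_n^2 . \qquad\square
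$$

## 3. Convergence of the scheme

### 3.1. The Cauchy estimate

Using $\rho^{n-1}$ as a competitor gives $\mathcal F(\rho^n)+d_n^2/(2\tau)\le\mathcal F(\rho^{n-1})$. Hence
$$
\mathcal F(\rho^n)\le\mathcal F(\rho^0),\qquad \sum_{n\ge1}d_n^2\le2\tau\mathcal F(\rho^0)\le C\tau . \tag{6}
$$
On $((n-1)\tau,n\tau]$ put $j_\tau=j^n$ and $e_\tau=d_n^2/\tau$. Let $\hat R_\tau$ be the piecewise affine interpolant in time with $\hat R_\tau(n\tau)=R^n$. By Lemma 1(c) and (6), for a.e. $t$ and all bounded Lipschitz $\zeta$,
$$
\Big|\int\zeta\,(\partial_t\hat R_\tau-j_\tau)\,dx\Big|\le\operatorname{Lip}(\zeta)\,e_\tau(t),
\qquad \int_0^\infty e_\tau\,dt\le C\tau . \tag{7}
$$
By Lemma 1(d) and (6),
$$
\|j_\tau\|_{L^2(Q)}\le C,\qquad
\|\hat R_\tau-R_\tau\|_{L^2(Q)}\le C\tau,\qquad
\sup_t\|\hat R_\tau-R_\tau\|_2^2\le C\tau . \tag{8}
$$

**Proposition 2.** *For any two step sizes $\tau$ and $\eta$,*
$$
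\sup_{t\ge0}\|R_\tau(t)-R_\eta(t)\|_2^2+\iint_Q|\rho_\tau-\rho_\eta|^{m+1}\le C(\tau+\eta).
$$

*Proof.* At each time $t>0$, (5) and an integration by parts give
$$
\int g(R_\tau-R_\eta)(j_\tau-j_\eta)
=-\gamma\int g^m(\rho_\tau-\rho_\eta)(\rho_\tau^m-\rho_\eta^m)
\le-c\int|\rho_\tau-\rho_\eta|^{m+1}.
$$
Here we used $|r^m-s^m|\ge|r-s|^m$ for $r,s\ge0$.

The difference $D=\hat R_\tau-\hat R_\eta$ is a piecewise affine curve in $L^2(\mathbb R)$ with $D(0)=0$. Since $|D|\le1$ and $|D_x|\le K$, we have $\operatorname{Lip}(gD(t))\le C$. Apply (7) to both schemes with $\zeta=gD(t)$, and use the previous display:
$$
\begin{aligned}
\frac12\frac d{dt}\int gD^2
&\le\int gD\,(j_\tau-j_\eta)+C(e_\tau+e_\eta)\\
&\le-c\int|\rho_\tau-\rho_\eta|^{m+1}
+C\|D-(R_\tau-R_\eta)\|_2\,\|j_\tau-j_\eta\|_2+C(e_\tau+e_\eta).
\end{aligned}
$$
By (7), (8) and Cauchy–Schwarz, the last two terms have integral at most $C(\tau+\eta)$ over $(0,\infty)$. Integrate in time, and use the last bound in (8) to replace $D$ by $R_\tau-R_\eta$. $\square$

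### 3.2. Proof of parts 1 and 4

To pass to $W_2$ we only need to control the tails. By (6) and Cauchy–Schwarz,
$$
W_2^2(\rho_\tau(t),\rho_\tau(s))\le C(|t-s|+\tau),
\qquad\text{and so}\qquad \int x^2\rho_\tau(t)\le C_T\quad(t\le T). \tag{9}
$$
For $\ell\ge1$ let $\chi_\ell(x)=(|x|-\ell)_+^2$. By convexity, $\chi_\ell(x)-\chi_\ell(X)\le\chi_\ell'(x)(x-X)$. For $n\le\lceil T/\tau\rceil$, Lemma 1(a), (b) and (9) give
$$
\begin{aligned}
\int\chi_\ell\,(\rho^n-\rho^{n-1})\le-\tau\int\chi_\ell'\,j^n
&=\tau\int\big(\gamma a\chi_\ell''-\tfrac1m a'\chi_\ell'\big)(\rho^n)^m\\
&\le C\tau\int_{|x|>\ell}|x|\rho^n\le\frac{C_T\,\tau}\ell .
\end{aligned}
$$
The integration by parts is valid because $xj^n$ and $x(\rho^n)^m$ are integrable. Summing over $n$, we get for all $\tau$ and all $t\le T$
$$
\int\chi_\ell\,\rho_\tau(t)\le\beta_\ell:=\int\chi_\ell\,\rho^0+\frac{C_T}\ell ,
\qquad\text{where }\beta_\ell\to0\text{ as }\ell\to\infty .
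$$

Truncate the quantile functions of $\rho_\tau(t)$ and $\rho_\eta(t)$ at $\pm\ell$. This moves each by at most $\beta_\ell^{1/2}$ in $L^2(0,1)$. The truncated functions differ by at most $2\ell$, and the area between their graphs is $\int_{-\ell}^\ell|R_\tau-R_\eta|\,dx$. Therefore
$$
W_2(\rho_\tau(t),\rho_\eta(t))\le2\beta_\ell^{1/2}+(2\ell)^{3/4}\|R_\tau(t)-R_\eta(t)\|_2^{1/2}\qquad(t\le T).
$$
By Proposition 2, $\rho_\tau$ is Cauchy in $W_2$ as $\tau\to0$, uniformly on $[0,T]$. Its limit inherits from Lemma 1(b), (6) and (9) the properties
$$
\rho_*(0)=\rho^0,\qquad \rho_*(t)\le K,\qquad \mathcal F(\rho_*(t))\le\mathcal F(\rho^0),\qquad W_2^2(\rho_*(t),\rho_*(s))\le C|t-s| . \tag{10}
$$
In particular, $\rho_*$ is a continuous curve in $\mathcal P_2$.

Proposition 2 also gives convergence in $L^{m+1}(Q_T)$, necessarily to the same limit. For $p>1$ and $\ell>0$,
$$
\|f\|_1\le(2\ell)^{1-1/p}\|f\|_p+\ell^{-2}\int x^2|f| . \tag{11}
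$$
With (9), this gives convergence in $L^1(Q_T)$, and interpolation gives convergence in $L^m(Q_T)$. Part 1 is proved. Letting $\eta\to0$ in Proposition 2 proves part 4.

### 3.3. The limit is a weak solution

**Equation and regularity.** By (4) and convergence in $L^m(Q_T)$, we have $j_\tau\to j_*:=j[\rho_*]$ in $\mathcal D'(Q)$. By (8), $j_*\in L^2(Q)$. Since $\rho_*\in L^1\cap L^\infty(Q_T)$, (4) then shows that $a\rho_*^m\in L^2(0,T;H^1)$. Passing to the limit in (7) gives $\partial_tR_*=j_*$, and hence $\partial_t\rho_*=\partial_xj_*$ in $\mathcal D'(Q)$.

**Initial datum.** By (10), $\rho_*(t)\rightharpoonup\rho^0$ in $L^m(a\,dx)$ as $t\downarrow0$, and the norms do not exceed the norm of the limit. By uniform convexity the convergence is strong. By (11) it also holds in $L^1$.

**Change of coordinates.** By (1), $\gamma a\rho_*^m=(u_*^m\circ Y)/Y'$. The functions $Y'$ and $1/Y'$ are bounded and Lipschitz, so $u_*$ is admissible with datum $u^0$. Since $g/Y'$ is a constant multiple of $a^{2m/(m^2-1)}$, the product rule and (1) give
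$$
j_*=\frac1g\Big(\frac g{Y'}\,u_*^m\circ Y\Big)_x=\big((u_*^m)_y+bu_*^m\big)\circ Y=J[u_*]\circ Y .
$$
For $\varphi\in C_c^\infty(Q)$, test $\partial_t\rho_*=\partial_xj_*$ with the $C^1_c$ function $\varphi(t,Y(x))$ and substitute $y=Y(x)$. The result is $\iint u_*\varphi_t=\iint J[u_*]\varphi_y$. So $u_*$ is a weak solution.

## 4. Weak solutions and entropy solutions coincide

The next lemma completes the proof of part 2.

**Lemma 3.** *An admissible function is a weak solution if and only if it is an entropy solution.*

*Proof.* Let $u$ be a weak solution. Fix $k\ge0$ and $0\le\varphi\in C_c^\infty(Q)$, and put
$$
h=u^m-k^m,\qquad S_\varepsilon(r)=\int_k^rs_\varepsilon(z^m-k^m)\,dz,\qquad \psi=S_\varepsilon'(u)\varphi=s_\varepsilon(h)\varphi .
$$
Then $S_\varepsilon$ is convex on $[0,\infty)$. The function $\psi$ has compact support in $Q$, and $\psi,\psi_y\in L^2(Q)$.

Averaging (2) in time gives, on $\{t>\delta\}$,
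$$
\frac{u(t)-u(t-\delta)}\delta=\partial_yJ^\delta,\qquad J^\delta(t)=\frac1\delta\int_{t-\delta}^tJ .
$$
For small $\delta$ we may test this identity with $\psi$, by density. Convexity gives
$$
S_\varepsilon(u(t))-S_\varepsilon(u(t-\delta))\le S_\varepsilon'(u(t))\,\big(u(t)-u(t-\delta)\big).
$$
Multiplying by $\varphi/\delta$ and integrating, we find
$$
\iint S_\varepsilon(u)\,\frac{\varphi(t)-\varphi(t+\delta)}\delta\le-\iint J^\delta\psi_y .
$$
As $\delta\to0$, $J^\delta\to J$ in $L^2_{\rm loc}(Q)$, so $\iint S_\varepsilon(u)\varphi_t\ge\iint J\psi_y$. Write $J=(h_y+bh)+bk^m$ and integrate the last term by parts:
$$
\begin{aligned}
\iint S_\varepsilon(u)\varphi_t\ge{}&\iint s_\varepsilon(h)\big[(J-bk^m)\varphi_y-b'k^m\varphi\big]\\
&+\iint s_\varepsilon'(h)\,h_y^2\,\varphi+\iint h\,s_\varepsilon'(h)\,b\,h_y\,\varphi .
\end{aligned}
$$
As $\varepsilon\to0$, we have $S_\varepsilon(u)\to|u-k|$, $s_\varepsilon(h)\to\operatorname{sgn}(u-k)$ and $hs_\varepsilon'(h)\to0$. All three limits hold pointwise and boundedly on $\operatorname{supp}\varphi$. Taking the upper limit and using dominated convergence gives (3), including its dissipation term.

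Conversely, let $u$ be an entropy solution and $\varphi\ge0$. Drop the nonnegative last term of (3). For $k>\|u\|_{L^\infty(\operatorname{supp}\varphi)}$, the terms containing $k$ are multiples of $\varphi_t$ and $(b\varphi)_y$, and integrate to zero. This leaves
$$\iint u\varphi_t\le\iint J\varphi_y .$$
Letting $k\downarrow0$ instead gives the reverse inequality, because $(u^m)_y$, and hence $J$, vanishes a.e. on $\{u=0\}$. Every test function is a difference of nonnegative ones, so (2) holds. $\square$

## 5. Uniqueness

By Lemma 3, part 3 follows from the next lemma.

**Lemma 4.** *Two weak solutions $u,v$ with the same datum coincide almost everywhere.*

*Proof.* Fix $T$, and put $h=u^m-v^m$ and $D(t,y)=\int_{-\infty}^y(u-v)(t,z)\,dz$. Then $|D(t,y)|\le\|u(t)-v(t)\|_1$. This bound is integrable on $(0,T)$ and tends to $0$ as $t\downarrow0$.

For $\theta\in C_c^\infty(0,T)$, the function
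$$
y\mapsto\int\theta'D\,dt+\int\theta\,(h_y+bh)\,dt
$$
is constant, by (2). Its first term tends to $0$ as $y\to-\infty$, and its second lies in $L^2(\mathbb R)$. So the constant is zero, which means that
$$D_t=h_y+bh\in L^2_{\rm loc}(0,T;L^2(\mathbb R)).$$
Let $\omega(y)=e^{-|y|}$. After modification on a null set of times, $D$ is a locally absolutely continuous curve in $L^2(\omega\,dy)$ on $(0,T)$.

Since $u$ and $v$ are bounded on $Q_T$, there is $\Lambda>0$ with $h^2\le\Lambda h(u-v)$. Integration by parts and Young's inequality give
$$
\frac12\frac d{dt}\int\omega D^2
=\int\omega\big[-h(u-v)+(b+\operatorname{sgn}y)\,hD\big]
\le\frac\Lambda4\,(1+\|b\|_\infty)^2\int\omega D^2 .
$$
As $\int\omega D(t)^2\to0$ for $t\downarrow0$, Gronwall's lemma yields $D=0$. Hence $u=v$. $\square$

This completes the proof of the Theorem.
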